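\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\Om{\Omega}
\def\E{\mathcal{E}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Least-energy solutions on convex domains of $\S^2$]{Uniqueness, nondegeneracy and convexity of least-energy solutions of Lane--Emden problems on convex domains of $\S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem $-\Delta u=u^p$, $u>0$ in $\Om$, $u=0$ on $\partial\Om$, where $\Om\subset\S^2$ is convex and $1<p\le3$. We prove that the least-energy solution is unique, that $u^{\frac{1-p}{2}}$ is strictly convex, and that the second eigenvalue of the linearized operator is at least $\frac{2(p-1)}{5-p}$. This bound does not depend on the domain and is sharp for $p=3$. No symmetry or regularity of $\Om$ is assumed. If $\Om$ is smooth and uniformly convex, no other solution has this convexity property, and the branch of solutions issued from $p=1$ neither turns nor bifurcates for $1<p\le 3$.
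\end{abstract}
\maketitle

\section{Introduction and Statement of the Main Result}

Let $\S^2\subset\R^3$ be the unit sphere and let $\Delta$ be its Laplace--Beltrami operator. This paper concerns the Lane--Emden problem
\begin{equation}\tag{$P_p$}\label{P}
\begin{cases}
-\Delta u=u^p&\text{in }\Om\subset\S^2,\\
u>0&\text{in }\Om,\\
u=0&\text{on }\partial\Om,
\end{cases}
\end{equation}
with $p>1$. Solutions are taken in $C^2(\Om)\cap C(\overline\Om)\cap H^1_0(\Om)$. We set
\[
J(w)=\int_\Om\Big(\frac{|\nabla w|^2}{2}-\frac{|w|^{p+1}}{p+1}\Big),\qquad
\E(\Om)=\inf_{w\in H^1_0(\Om)\setminus\{0\}}\ \max_{s>0}J(sw).
\]
The number $\E(\Om)$ is the minimum of $J$ over the solutions of \eqref{P}, and a solution attaining it is called a \emph{least-energy solution}. For a solution $u$, we denote by $\mu_1(u)<\mu_2(u)\le\dots$ the Dirichlet eigenvalues of $-\Delta-pu^{p-1}$, and we call $u$ \emph{nondegenerate} if none of them is zero. One always has $\mu_1(u)<0$, and least-energy solutions satisfy $\mu_2(u)\ge0$.

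\begin{definition}
A domain $\Om\subset\S^2$ is \emph{convex} if $\overline\Om$ lies in an open hemisphere and $\Om$ contains the shortest arc between any two of its points. It is \emph{uniformly convex} if, in addition, $\partial\Om$ is smooth and has positive geodesic curvature.
\end{definition}

\begin{definition}
A solution $u$ of \eqref{P} is \emph{power convex} if the covariant Hessian of $u^{\frac{1-p}{2}}$ is positive semidefinite in $\Om$, and \emph{strictly power convex} if it is positive definite.
\end{definition}

In the plane, the basic result on least-energy solutions is due to Lin.

\begin{theorem}[Lin \cite{Lin}; see also {\cite[Theorem 3.8 and Corollary 1.5]{BCDT}}]\label{thm:lin}
Let $\Om\subset\R^2$ be a smooth bounded convex domain whose boundary has positive curvature, and let $p>1$. Then the Lane--Emden problem in $\Om$ has exactly one least-energy solution. It is nondegenerate and strictly power convex.
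\end{theorem}

Brasco and Franzina \cite{BF} extended the uniqueness statement to all bounded convex planar domains. Uniqueness among all positive solutions, conjectured by Dancer \cite{Dancer}, was proved for large $p$ in \cite{DGIP}. It has very recently been proved for every $p>1$ by Chen, Luo, Peng, Zhong and Zhou \cite{CLPZZ} and by Bartolucci, Cosentino, Dutta and Thizy \cite{BCDT}. Both proofs start from Theorem \ref{thm:lin}. Like Lin's proof, they rely on the invariance of the equation under translations and dilations.

The sphere has no dilations, and much less is known there. The first eigenfunction of a convex domain is log-concave by a theorem of Lee and Wang \cite{LeeWang}. For uniformly convex $\Om\subset\S^2$, Grossi, Provenzano and Raom \cite{GPR} proved that \eqref{P} has a unique solution when $p$ is close to $1$. Let $\mathcal C$ be the connected component of
\[
\{(p,u)\in(1,3]\times C^2(\overline\Om):\ u\text{ solves }\eqref{P}\}
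\]
which contains these solutions. The main superlinear result of \cite{GPR} is that all solutions in $\mathcal C$ are strictly power convex. Liang and Wang \cite{LW} obtained a convexity theorem of the same kind on $\S^n$ for $1<p\le\frac{2n}{2n-3}$.

These results leave open whether $\mathcal C$ branches, and whether least-energy solutions stay in $\mathcal C$ once $p$ moves away from $1$. As pointed out in \cite[Remark 1.11]{GPR}, neither the uniqueness nor the nondegeneracy of least-energy solutions was known on $\S^2$, even for $1<p\le3$. The superlinear problem in domains which are merely convex is left open in \cite[Section 7.1]{GPR}.

\subsection{Statement of the main result}
We prove the spherical counterpart of Lin's theorem for $1<p\le3$, in a quantitative form and for every convex domain.

\begin{theorem}\label{thm:main}
Let $\Om\subset\S^2$ be a convex domain and let $1<p\le3$. Then:
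\begin{enumerate}[(a)]
\item \emph{(Uniqueness)} problem \eqref{P} has exactly one least-energy solution $u$;
\item \emph{(Convexity)} $u$ is strictly power convex;
\item \emph{(Nondegeneracy)} $\displaystyle\mu_1(u)<0<\frac{2(p-1)}{5-p}\le\mu_2(u)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:branch}
Let $\Om\subset\S^2$ be uniformly convex, let $1<p\le3$ and let $u$ solve \eqref{P}. The following are equivalent:
\begin{enumerate}[(i)]
\item $u$ is a least-energy solution;
\item $u$ is power convex;
\item $(p,u)\in\mathcal C$.
\end{enumerate}
Moreover, $\mathcal C$ is the graph of a continuous map $(1,3]\to C^2(\overline\Om)$ and consists of nondegenerate solutions. In particular, it contains no turning point and no bifurcation point.
\end{theorem}

\begin{remark}
By Theorem \ref{thm:main} (b), the least-energy solution has exactly one critical point, a nondegenerate maximum, and its positive superlevel sets are strictly convex.
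\end{remark}

\begin{remark}
For $p=3$ the bound in Theorem \ref{thm:main} (c) reads $\mu_2(u)\ge2$. It cannot be improved; see Remark \ref{rem:sharp}.
\end{remark}

\begin{remark}
We do not treat $p>3$, and we do not exclude solutions of higher energy. Section \ref{sec:further} explains where these two restrictions come from.
\end{remark}

\subsection{Strategy of the proof}
Lin's argument uses three explicit solutions of the linearized equation, generated by translations and dilations. The normal derivative of a function in the kernel is orthogonal to their boundary values. On a convex curve this forces at least four changes of sign, which is too many for a second eigenfunction. On $\S^2$ we replace this argument by the following three ingredients, where $v=u^{\frac{1-p}{2}}$.

\begin{enumerate}[(I)]
\item \emph{A comparison operator.} The three components of $\nabla v+vx$ do not solve the linearized equation. If $v$ is convex, however, they solve another self-adjoint elliptic equation, with a smaller quadratic form. Lin's count of sign changes applies to this equation and gives the bound on $\mu_2$ for strictly power convex solutions.
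\item \emph{Continuation in $p$.} By (I), a uniformly convex domain carries exactly one power convex solution. This does not yet identify the least-energy solutions, which could lie on a different branch.
\item \emph{A deformation of the domain.} We include $\Om$ in a family $\Om_t$ which shrinks to a point at one end and fills a hemisphere at the other. The energy of the power convex solution exceeds $\E(\Om_t)$ by an amount which tends to zero at both ends. At a maximum of this excess we obtain one orthogonality relation on the boundary, and rotations give two more. The family is built so that these three relations again force four changes of sign.
\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects preliminary material. Sections \ref{sec:gap}, \ref{sec:unique} and \ref{sec:deform} contain the ingredients (I), (II) and (III). Theorems \ref{thm:main} and \ref{thm:branch} are proved in Section \ref{sec:proof}, and Section \ref{sec:further} discusses what remains open.

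\section{Preliminaries}\label{sec:prelim}

Given a solution $u$ of \eqref{P}, we always write
\[
\beta=\frac{p-1}{2},\qquad m=\frac{2(p+1)}{p-1},\qquad v=u^{-\beta}.
\]
The condition $p\le3$ means $m\ge4$, and the equation becomes
\begin{equation}\label{eq:v}
\boxed{\ v\,\Delta v=\frac m2|\nabla v|^2+\beta.\ }
\end{equation}

\subsection{Geometric framework and conventions}
Points of $\S^2$ and tangent vectors are regarded as vectors of $\R^3$. The \emph{dual} of a convex domain $\Om$ is the convex domain
\[
\Om^*=\{y\in\S^2:\ y\cdot x>0\text{ for all }x\in\overline\Om\},
\]
and $\Om^{**}=\Om$. We have $\Om\cap\Om^*\neq\emptyset$. Otherwise the two open cones over these sets could be separated: there would be a unit vector $a$ with $a\cdot x\ge0$ on $\Om$ and $a\cdot y\le0$ on $\Om^*$. The first condition gives $a\in\overline{\Om^*}$, and then the second gives $a\cdot a\le0$.

After a rotation we may therefore assume that $o=(0,0,1)$ satisfies
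\begin{equation}\label{eq:centered}
o\in\Om,\qquad \overline\Om\subset\S^2_+:=\{x\in\S^2:\ o\cdot x>0\}.
\end{equation}
Let $\mathcal K$ be the class of uniformly convex domains which satisfy \eqref{eq:centered}. For $\Om\in\mathcal K$, let $\nu$ be the outward unit normal, $\tau=x\times\nu$ the unit tangent and $\kappa>0$ the geodesic curvature of $\partial\Om$. With respect to arclength,
\begin{equation}\label{eq:frenet}
x'=\tau,\qquad \nu'=\kappa\tau,\qquad \tau'=-x-\kappa\nu.
\end{equation}
Moreover $o\cdot x>0>o\cdot\nu$ on $\partial\Om$. The curve $-\nu$ is the boundary of $\Om^*$ and has curvature $1/\kappa$. Hence $\Om^*\in\mathcal K$.

We shall use the stereographic coordinates $x=(2X,1-|X|^2)/(1+|X|^2)$, in which the metric is $4(1+|X|^2)^{-2}|dX|^2$. Let $\widetilde\Om\subset\R^2$ be the image of $\Om\in\mathcal K$, and let $\kappa_E$, $\nu_E$ be the Euclidean curvature and outward normal of its boundary. Then
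\begin{equation}\label{eq:curv}
\kappa=\frac{1+|X|^2}{2}\,\kappa_E-X\cdot\nu_E.
\end{equation}
Since $X\cdot\nu_E$ is a positive multiple of $-o\cdot\nu$, it follows that $\kappa_E>0$.

\subsection{Compactness and variations of the domain}\label{sub:standard}
A smooth family of domains will be identified, by diffeomorphisms, with a fixed domain carrying a smooth family of metrics. We use the following standard facts.

\emph{Compactness.} Let the metric on a smooth closed disc vary in a compact smooth family, and let $p$ vary in a compact subset of $(1,3]$. Then the corresponding positive solutions form a compact set in $C^2$ up to the boundary. This follows from the blow-up estimate of Gidas and Spruck \cite{GS}, from Schauder estimates, and from the lower bound $\|u\|_\infty^{p-1}\ge\lambda_1$, where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$.

\emph{Continuation.} By the implicit function theorem in $W^{2,r}$, $r>2$, a nondegenerate solution continues in a locally unique way to nearby exponents and metrics. The continuation is of class $C^1$ with values in $W^{2,r}$, and is continuous with values in $C^2$.

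\emph{Hadamard's formula.} Let $\Phi_t$ be a smooth family of diffeomorphisms with $\Phi_0=\mathrm{id}$ and initial velocity $W$. Let $J_t(w)$ be the energy of $w\circ\Phi_t^{-1}$ in $\Phi_t(\Om)$. If $\Om$ is Lipschitz and $u\in H^2(\Om)$ solves \eqref{P}, then
\begin{equation}\label{eq:hadamard}
\begin{aligned}
\partial_tJ_t(u)\big|_{t=0}
&=\int_\Om\Big[\Big(\frac{|\nabla u|^2}{2}-\frac{u^{p+1}}{p+1}\Big)\dive W-\nabla_{\nabla u}W\cdot\nabla u\Big]\\
&=-\frac12\int_{\partial\Om}|\nabla u|^2\,W\cdot\nu .
\end{aligned}
\end{equation}
Indeed, the integrand in the first line is the divergence of
\[
\Big(\frac{|\nabla u|^2}{2}-\frac{u^{p+1}}{p+1}\Big)W-(W\cdot\nabla u)\nabla u .
\]
Since $u$ is a critical point of $J$, the quantity \eqref{eq:hadamard} is also the derivative at $t=0$ of $\max_{s>0}J_t(su)$, and of the energy along any $C^1$ family of solutions through $u$. Applying \eqref{eq:hadamard} to the rotation fields $W=e\times x$, $e\in\R^3$, we obtain
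\begin{equation}\label{eq:killing}
\int_{\partial\Om}|\nabla u|^2\,\tau=0 .
\end{equation}

\emph{Unique continuation.} Consider a linear elliptic equation with smooth leading coefficients and bounded lower order coefficients in a Lipschitz domain. An $H^2$ solution whose Cauchy data vanish on an open boundary arc is identically zero, as one sees by extending it by zero across the arc.

\subsection{Exponents close to one}
Our continuation argument starts from the following result.

\begin{proposition}[{\cite[Theorems 1.5 and 3.1]{GPR}, \cite[Theorem 1.1]{LW}}]\label{prop:near1}
Let $\Om\subset\S^2$ be uniformly convex. If $p>1$ is sufficiently close to $1$, then \eqref{P} has exactly one solution, and this solution is strictly power convex.
\end{proposition}

\subsection{Changes of sign on the boundary}
We say that a function on a Jordan curve \emph{changes sign at most twice} if there are no four points, in cyclic order, at which it is alternately positive and negative. The next two lemmas are the form in which we use the argument of Lin \cite{Lin87,Lin}. We write $n(\vartheta)=(\cos\vartheta,\sin\vartheta)$.

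\begin{lemma}\label{lem:nodal}
Let $D$ be a smooth Jordan domain and let $z\in C^1(\overline D)$ vanish on $\partial D$. If each of the sets $\{z>0\}$ and $\{z<0\}$ is connected or empty, then $\partial_\nu z$ changes sign at most twice.
\end{lemma}

\begin{proof}
Suppose that $\partial_\nu z$ is negative at $x_1,x_3$ and positive at $x_2,x_4$, the four points being in cyclic order. Then $x_1$ can be joined to $x_3$ through $\{z>0\}$, and $x_2$ to $x_4$ through $\{z<0\}$. By the Jordan curve theorem the two paths meet, which is impossible.
\end{proof}

\begin{lemma}\label{lem:cheb}
Let $k$ be a smooth positive $2\pi$-periodic function with $k''+k>0$. Let $\omega$ be a continuous $2\pi$-periodic function which changes sign at most twice. If
\[
\int_0^{2\pi}\omega\,n\,d\vartheta=0\qquad\text{and}\qquad\int_0^{2\pi}\omega\,k\,d\vartheta=0,
\]
then $\omega\equiv0$.
\end{lemma}

\begin{proof}
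If $\omega$ does not change sign, the second identity suffices. Otherwise, two distinct points $\vartheta_1,\vartheta_2$ divide the circle into an arc where $\omega\ge0$ and an arc where $\omega\le0$. The curve $n/k$ is simple and closed, and it has positive curvature because $k''+k>0$. The line through its points of parameters $\vartheta_1,\vartheta_2$ is thus the zero set of an affine function $\ell$ such that $\ell(n/k)$ is positive on the first open arc and negative on the second. Since $k\,\ell(n/k)$ is a linear combination of $\cos\vartheta$, $\sin\vartheta$ and $k$, we have $\int\omega\,k\,\ell(n/k)\,d\vartheta=0$. The integrand is nonnegative, so $\omega\equiv0$.
\end{proof}

\section{A spectral gap for power convex solutions}\label{sec:gap}

In this section we establish ingredient (I). No regularity of the boundary is needed. We set
\begin{equation}\label{eq:theta}
\theta=\frac{m-4}{m-3}\in[0,1),\qquad \gamma=2(1-\theta)=\frac{2(p-1)}{5-p}.
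\end{equation}

\begin{theorem}\label{thm:gap}
Let $\Om$ be a convex domain or the hemisphere $\S^2_+$, and let $1<p\le3$. Every strictly power convex solution $u$ of \eqref{P} satisfies $\mu_2(u)\ge\gamma$. In particular, it is nondegenerate.
\end{theorem}

Let $u$ be as in the theorem, and define
\[
\xi=\nabla v+vx:\Om\to\R^3,\qquad A=\nabla^2v+vI,\qquad B=I-\theta\,vA^{-1}.
\]
Since $A>vI$, the symmetric tensor $B$ satisfies
\begin{equation}\label{eq:B}
(1-\theta)I\le B\le I.
\end{equation}
Hence
\[
\mathcal P\varphi=-\dive\big(v^{-m}B\nabla\varphi\big)-v^{-m}\Big(\frac{\Delta v}{v}+\gamma\Big)\varphi
\]
is an elliptic operator with smooth coefficients in $\Om$. Quadratic forms containing the inverse of a Hessian are familiar from the infinitesimal Brunn--Minkowski inequality \cite{Col}. Here the term $A^{-1}$ serves to make the following identity exact.

\begin{lemma}\label{lem:xi}
Each component of $\xi$ satisfies $\mathcal P\xi_i=0$ in $\Om$.
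\end{lemma}

\begin{proof}
The derivative of $\nabla v$ in $\R^3$ along a tangent vector $e$ is $\nabla^2v\,e-(\nabla v\cdot e)x$. Therefore $d\xi(e)=Ae$. Since $A$ is symmetric, this means that
\begin{equation}\label{eq:dxi}
\nabla\xi_i=A\nabla x_i,\qquad i=1,2,3.
\end{equation}
On $\S^2$ we have $\nabla^2x_i=-x_iI$ and $\dive\nabla^2v=\nabla\Delta v+\nabla v$. Letting the operators act componentwise, we obtain
\[
\Delta\xi=\dive A-(\tr A)\,x=\nabla\Delta v+2\nabla v-(\Delta v+2v)\,x.
\]
Differentiating \eqref{eq:v} gives
\[
v\nabla\Delta v=mA\nabla v-(mv+\Delta v)\nabla v.
\]
It follows that
\begin{equation}\label{eq:xi1}
v^{m}\dive(v^{-m}\nabla\xi)=\Delta\xi-\frac mvA\nabla v=-\frac{\Delta v}{v}\,\xi-(m-2)\nabla v-2vx .
\end{equation}
On the other hand, by \eqref{eq:dxi},
\begin{equation}\label{eq:xi2}
v^{m}\dive(v^{1-m}A^{-1}\nabla\xi)=v^m\dive(v^{1-m}\nabla x)=-(m-1)\nabla v-2vx .
\end{equation}
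Subtracting $\theta$ times \eqref{eq:xi2} from \eqref{eq:xi1}, we find
\[
v^{m}\dive(v^{-m}B\nabla\xi)=-\frac{\Delta v}{v}\,\xi-\big(m-2-\theta(m-1)\big)\nabla v-2(1-\theta)\,vx .
\]
By \eqref{eq:theta}, $m-2-\theta(m-1)=2(1-\theta)=\gamma$. So the last two terms add up to $-\gamma\xi$.
\end{proof}

\begin{lemma}\label{lem:forms}
Let $\varphi\in C_c^\infty(\Om)$ and $w=v^{-m/2}\varphi$. Then
\[
\int_\Om\big(|\nabla w|^2-pu^{p-1}w^2-\gamma w^2\big)\ge\int_\Om\varphi\,\mathcal P\varphi .
\]
\end{lemma}

\begin{proof}
Let $f=v^{-m/2}$. By \eqref{eq:v}, and since $(\frac m2+1)\beta=p$ and $v^{-2}=u^{p-1}$,
\[
\frac{\Delta f}{f}=-\frac m2\frac{\Delta v}{v}+\Big(\frac m2+1\Big)\Big(\frac{\Delta v}{v}-\frac{\beta}{v^2}\Big)=\frac{\Delta v}{v}-pu^{p-1}.
\]
The identity $\int|\nabla(f\varphi)|^2=\int(f^2|\nabla\varphi|^2-f\Delta f\,\varphi^2)$ shows that the left-hand side in the statement equals
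\[
\int_\Om v^{-m}\Big(|\nabla\varphi|^2-\Big(\frac{\Delta v}{v}+\gamma\Big)\varphi^2\Big).
\]
We conclude by \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By Lemma \ref{lem:forms} and the min-max principle, it is enough to prove the following: every compact subset of $\Om$ lies in a smooth domain $D\Subset\Om$ on which the second Dirichlet eigenvalue of $\mathcal P$ is positive. Unless $\Om=\S^2_+$, we assume \eqref{eq:centered}.

\smallskip
\emph{Step 1. The first two components of $\xi$ are global coordinates.}

Extend $v$ to the cone over $\Om$ as a function $V$ which is homogeneous of degree one. At $x\in\Om$, the Euclidean gradient of $V$ is $\xi(x)$. Its Hessian equals $A$ on $x^\perp$ and has $x$ in its kernel. Let $\widehat\Om\subset\R^2$ be the convex set of those $Z$ for which $(Z,1)$ lies in the cone, and put $U(Z)=V(Z,1)$. Then $0\in\widehat\Om$, $U>0$ and $D^2U>0$.

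If $\Om\ne\S^2_+$, then $\widehat\Om$ is bounded and $U\to\infty$ at its boundary. If $\Om=\S^2_+$, then $\widehat\Om=\R^2$ and $U(Z)/|Z|\to\infty$ at infinity. In both cases $y=\nabla U(Z)$ is a diffeomorphism of $\widehat\Om$ onto $\R^2$. Let $U^*(y)=Z\cdot y-U(Z)$ be the Legendre transform of $U$. By Euler's identity for $V$,
\begin{equation}\label{eq:legendre}
\xi=\big(y,-U^*(y)\big).
\end{equation}
In polar coordinates $y=\rho\,n(\vartheta)$ we have
\[
\frac{\partial}{\partial\rho}\frac{U^*(\rho n)}{\rho}=\frac{Z\cdot y-U^*(y)}{\rho^2}=\frac{U(Z)}{\rho^2}>0 .
\]
Moreover $U^*(\rho n)/\rho=\sup_Z\,(Z\cdot n-U(Z)/\rho)$ and $U^*(0)<0$. Thus, as $\rho$ runs over $(0,\infty)$, this quotient increases from $-\infty$ to $h(\vartheta):=\sup_{Z\in\widehat\Om}Z\cdot n(\vartheta)\in(0,\infty]$.

\smallskip
\emph{Step 2. A family of subdomains.}

Fix a compact subset of $\Om$. It lies in $\{|y|\le R\}$ for some $R$. Approximate $\widehat\Om$ from inside by smooth convex bodies with positive curvature. The support function $k$ of a sufficiently large one satisfies
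\[
k''+k>0,\qquad \max\Big\{0,\frac{U^*(Rn)}{R}\Big\}<k<h .
\]
By Step 1, for $s\in[0,1]$ the equation $U^*(\rho n(\vartheta))=s\rho\,k(\vartheta)$ has a unique solution $\rho=\rho_s(\vartheta)>0$, which is smooth in $(s,\vartheta)$. The sets $D_s=\{\rho<\rho_s(\vartheta)\}$ form a smooth family of Jordan domains compactly contained in $\Om$, and $D_1\supset\{|y|\le R\}$. By \eqref{eq:legendre},
\begin{equation}\label{eq:xibdry}
\xi=\rho_s\,(n,-sk)\qquad\text{on }\partial D_s .
\end{equation}

\smallskip
\emph{Step 3. The second eigenvalue does not cross zero.}

Let $\sigma_1(s)<\sigma_2(s)$ be the first two Dirichlet eigenvalues of $\mathcal P$ on $D_s$. They are continuous in $s$. The function $\xi_3$ is positive in $D_0$ and vanishes on $\partial D_0$. By Lemma \ref{lem:xi}, $\sigma_1(0)=0$, and so $\sigma_2(0)>0$.

Suppose that $\sigma_2(s)=0$ for some $s\in(0,1]$, and let $\varphi$ be a corresponding eigenfunction. By Courant's theorem it has two nodal domains. By Lemma \ref{lem:nodal}, $\partial_\nu\varphi$ changes sign at most twice on $\partial D_s$. Green's formula and Lemma \ref{lem:xi} give
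\[
\int_{\partial D_s}v^{-m}\,(B\nu\cdot\nu)\,\partial_\nu\varphi\ \xi=0 .
\]
In view of \eqref{eq:xibdry} and of $s>0$, Lemma \ref{lem:cheb} applies to a positive multiple of $\partial_\nu\varphi$. Hence $\partial_\nu\varphi\equiv0$, and $\varphi\equiv0$ by unique continuation. This contradiction shows that $\sigma_2(1)>0$, and we take $D=D_1$.
\end{proof}

\section{Uniqueness of the power convex solution}\label{sec:unique}

We now prove ingredient (II). The first two lemmas show that power convexity is a closed and open condition. They are versions of \cite[Theorem 5.1 and Lemma 4.1]{GPR}, and the computation in the first one also appears in \cite[Section 2]{LW}. We include short proofs in the form needed here.

\begin{lemma}\label{lem:closed}
If $1<p\le3$, every power convex solution of \eqref{P} is strictly power convex.
\end{lemma}

\begin{proof}
Let $H=\nabla^2v\ge0$ and $F=\Delta v>0$. Suppose that $\det H$ vanishes at some point, and choose an orthonormal frame there in which $H=\mathrm{diag}(0,F)$. The point is a minimum of $\det H$, so $\nabla_1H_{11}=\nabla_2H_{11}=0$. The commutation formulas on $\S^2$ say that $H+vI$ is a Codazzi tensor and that $\Delta H=\nabla^2F+4H-2FI$. At our point they give
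\[
\nabla_1H_{12}=v_2,\qquad \nabla_2H_{12}=F_1+v_1,\qquad (\Delta H)_{11}=F_{11}-2F .
\]
Differentiating \eqref{eq:v} twice, we get $F_1=-Fv_1/v$ and $F_{11}=mv_2^2/v+2Fv_1^2/v^2$. Therefore
\begin{align*}
0\le\frac{\Delta\det H}{F}&\le\frac{mv_2^2}{v}+\frac{2Fv_1^2}{v^2}-2F-\frac{2v_1^2}{F}\Big(1-\frac Fv\Big)^2\\
&=\frac{(4-m)v_1^2}{v}-\frac{2v_1^2}{F}-\frac{2\beta}{v}<0,
\end{align*}
a contradiction.
\end{proof}

\begin{lemma}\label{lem:open}
Let $\overline D$ be a smooth closed Riemannian disc whose boundary has positive geodesic curvature, and let $u$ be a strictly power convex solution of the Lane--Emden problem in $D$. Then every solution close to $u$ in $C^2(\overline D)$, for a nearby exponent and a $C^1$-close metric, is strictly power convex.
\end{lemma}

\begin{proof}
The Hessian of $v$ is a positive multiple of $N=(\beta+1)\nabla u\otimes\nabla u-u\nabla^2u$. We have $\tr N>0$ and $\det N=u\,\delta$, where
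\[
\delta=u\det\nabla^2u-(\beta+1)\,\nabla^2u(\nabla^\perp u,\nabla^\perp u).
\]
On $\partial D$ we have $\delta=(\beta+1)\kappa|\nabla u|^3$, which is positive by Hopf's lemma. Hence strict power convexity is equivalent to $\min_{\overline D}\delta>0$, and this is an open condition.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $\Om$ be uniformly convex. For each $p\in(1,3]$, problem \eqref{P} has exactly one power convex solution. It depends continuously on $p$, and the graph of this map is $\mathcal C$.
\end{proposition}

\begin{proof}
Let $\mathcal C'$ be the set of pairs $(p,u)$ with $1<p\le3$ and $u$ a power convex solution. It is closed in the set of all solution pairs, and it is open by Lemmas \ref{lem:closed} and \ref{lem:open}. Its elements are nondegenerate by Theorem \ref{thm:gap}. By Subsection \ref{sub:standard}, the projection $\mathcal C'\to(1,3]$ is a proper local homeomorphism, so all its fibres have the same number of points. This number is one by Proposition \ref{prop:near1}. Thus $\mathcal C'$ is a continuous graph. Being connected, open and closed, it coincides with $\mathcal C$.
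\end{proof}

From now on $p\in(1,3]$ is fixed, and $u_\Om$ denotes the power convex solution in a uniformly convex domain $\Om$. By nondegeneracy, Lemma \ref{lem:open} and uniqueness, $u_\Om$ depends in a $C^1$ way on the parameter of any smooth family of such domains.

We shall also need the following fact about the hemisphere.

\begin{lemma}\label{lem:hemisphere}
Problem \eqref{P} has exactly one radial solution in $\S^2_+$, and its energy is $\E(\S^2_+)$.
\end{lemma}

\begin{proof}
We first show that a radial solution $u(r)$ in a geodesic ball of radius $R\le\pi/2$ is strictly power convex. From $(u'\sin r)'=-u^p\sin r$ we get $v'>0$ in $(0,R)$. The eigenvalues of $\nabla^2v$ are $v'\cot r>0$ and $v''$, and both equal $\frac12\Delta v>0$ at the centre. Suppose that $v''$ has a first zero $r\in(0,R)$. At this point \eqref{eq:v} gives $v'\cot r=\Delta v>(v')^2/v$, whence $\Delta v/v<\cot^2r$. Differentiating \eqref{eq:v}, we obtain
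\[
v'''=v'\Big(\frac{1}{\sin^2r}-\frac{\Delta v}{v}\Big)>0 .
\]
This is impossible at the first zero of $v''$.

By Theorem \ref{thm:gap}, radial solutions in $\S^2_+$ are therefore nondegenerate. Two distinct ones would continue to two distinct radial solutions in a slightly smaller ball. Both would be power convex, contradicting Proposition \ref{prop:unique}. Finally, $\S^2_+$ has a radial least-energy solution by spherical symmetrization.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $p=3$, so that $\theta=0$ and $\gamma=2$, and let $u$ be the radial solution in $\S^2_+$. By Lemma \ref{lem:xi} and the proof of Lemma \ref{lem:forms}, the components of $v^{-2}\xi=ux-\nabla u$ solve $-\Delta w-3u^2w=2w$. The first component changes sign and vanishes on the equator. Hence $\mu_2(u)=2$. This value is approached by geodesic balls whose radius tends to $\pi/2$.
\end{remark}

\section{A deformation from a point to a hemisphere}\label{sec:deform}

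This section provides ingredient (III). For $t\ge0$, let $T_t$ be the conformal contraction of $\S^2$ given by $X\mapsto e^{-t}X$ in stereographic coordinates. It is the flow of the vector field $o-(o\cdot x)x$. The inverse maps do not preserve convexity, so we enlarge a domain by contracting its dual. Given $\Om\in\mathcal K$, we define
\begin{equation}\label{eq:family}
\boxed{\ \Om_{-t}=T_t(\Om),\qquad \Om_t=\big(T_t(\Om^*)\big)^*\qquad(t\ge0).\ }
\end{equation}

\begin{lemma}\label{lem:family}
We have $\Om_t\in\mathcal K$ for every $t\in\R$. The family is smooth on $(-\infty,0]$ and on $[0,\infty)$, with outward normal velocity $-o\cdot\nu$ and $o\cdot x$ respectively. As $t\to+\infty$, $\Om_t$ converges smoothly to $\S^2_+$.
\end{lemma}

\begin{proof}
Let $t\ge0$ and $\lambda=e^{-t}$. The domain $T_t(\Om)$ satisfies \eqref{eq:centered}. By \eqref{eq:curv}, the curvature of its boundary is
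\[
\frac{1+\lambda^2|X|^2}{2\lambda}\kappa_E-\lambda X\cdot\nu_E=\lambda\kappa+\frac{1-\lambda^2}{2\lambda}\kappa_E>0 .
\]
Thus $T_t$ maps $\mathcal K$ into itself, and so does duality. The velocity on $(-\infty,0]$ is the normal component of $-o+(o\cdot x)x$, that is, $-o\cdot\nu$.

On $[0,\infty)$, let $y\in\partial T_t(\Om^*)$ move with the flow, and let $x$ be the point of $\partial\Om_t$ with outward normal $\nu=-y$. Differentiating $x\cdot y=0$, we get
\[
\partial_tx\cdot\nu=x\cdot\partial_ty=x\cdot\big(o-(o\cdot y)y\big)=o\cdot x .
\]

Finally, let $Y(s)$ be a regular parametrization of the stereographic image of $\partial\Om^*$. Then
\[
y=\frac{(2\lambda Y,\,1-\lambda^2|Y|^2)}{1+\lambda^2|Y|^2},\qquad x=\pm\frac{y\times\lambda^{-1}\partial_sy}{|\lambda^{-1}\partial_sy|}.
\]
So $x$ extends smoothly to $\lambda=0$, where it equals $\pm\,o\times(Y',0)/|Y'|$. Since $Y$ is a convex curve of positive curvature, this is a regular one-to-one parametrization of the equator.
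\end{proof}

The next lemma is the reason for the choice \eqref{eq:family}. After orthogonal projection onto the equatorial plane, two of the rotations play the role of translations, and both velocities become support functions.

\begin{lemma}\label{lem:velocity}
Let $\Om\in\mathcal K$ and $\alpha\in[0,1]$. Let $\omega\in C(\partial\Om)$ change sign at most twice, and suppose that
\[
\int_{\partial\Om}\omega\,\tau=0,\qquad\int_{\partial\Om}\omega\,\big(\alpha\,o\cdot x-(1-\alpha)\,o\cdot\nu\big)=0 .
\]
Then $\omega\equiv0$.
\end{lemma}

\begin{proof}
Let $\Pi:\R^3\to\R^2$ be the projection onto the first two coordinates. By \eqref{eq:frenet},
\[
\det(\Pi\tau,\Pi\tau')=o\cdot(\tau\times\tau')=\kappa\,o\cdot x-o\cdot\nu>0 .
\]
Hence $\Pi\tau=\varrho\,(-\sin\vartheta,\cos\vartheta)$ with $\varrho>0$ and $\vartheta'>0$. Since $\Pi$ is injective on $\S^2_+$, the curve $\Pi x$ is simple. So $\vartheta$ increases by exactly $2\pi$ along $\partial\Om$, and we may use it as a parameter. Define
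\[
k_-=\Pi x\cdot n(\vartheta)=\frac{o\cdot(x\times\tau)}{\varrho}=-\frac{o\cdot\nu}{\varrho},\qquad
k_+=\Pi\nu\cdot n(\vartheta)=\frac{o\cdot(\nu\times\tau)}{\varrho}=\frac{o\cdot x}{\varrho}.
\]
Both functions are positive. Since $(\Pi x)'=\Pi\tau$ and $(\Pi\nu)'=\kappa\,\Pi\tau$ are orthogonal to $n(\vartheta)$, we have
\[
\frac{d^2k_-}{d\vartheta^2}+k_-=\frac{\varrho}{\vartheta'}>0,\qquad
\frac{d^2k_+}{d\vartheta^2}+k_+=\frac{\kappa\varrho}{\vartheta'}>0 .
\]
Now apply Lemma \ref{lem:cheb} to the function $\omega\varrho/\vartheta'$, with $k=\alpha k_++(1-\alpha)k_-$.
\end{proof}

We measure the possible failure of minimality of the power convex solution by
\[
G(t)=J(u_{\Om_t})-\E(\Om_t).
\]
This is a continuous nonnegative function on $\R$.

\begin{lemma}\label{lem:ends}
We have $G(t)=0$ for all sufficiently negative $t$, and $G(t)\to0$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
For $t\le0$ and $\lambda=e^{t}$, the domain $\Om_t$ is isometric to $\widetilde\Om$ with the metric $4\lambda^2g_\lambda$, where $g_\lambda=(1+\lambda^2|X|^2)^{-2}|dX|^2$. Multiplication by $(2\lambda)^{2/(p-1)}$ turns the solutions in $\Om_t$ into the solutions for $g_\lambda$. It preserves both power convexity and the property of having least energy.

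Consider any sequence of least-energy solutions for $g_\lambda$ with $\lambda\to0$. A subsequence converges in $C^2$, up to the boundary, to a least-energy solution for the Euclidean metric $g_0$. Since $\kappa_E>0$, the limit is strictly power convex by Theorem \ref{thm:lin}. Lemma \ref{lem:open} then shows that, for $t$ sufficiently negative, all least-energy solutions in $\Om_t$ are power convex. By Proposition \ref{prop:unique}, $G(t)=0$ for such $t$.

Now let $t\to+\infty$. By Lemma \ref{lem:family}, any sequence of solutions $u_{\Om_t}$ has a subsequence which converges in $C^2$ to a solution $u$ in $\S^2_+$. Theorem \ref{thm:gap} gives $\mu_2(u)\ge\gamma$ in the limit, so $u$ is nondegenerate. Its derivative along the rotations about $o$ lies in the kernel of the linearized operator, hence $u$ is radial. By Lemma \ref{lem:hemisphere}, $J(u)=\E(\S^2_+)$. Since $\Om_t\subset\S^2_+$, we conclude that
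\[
0\le G(t)\le J(u_{\Om_t})-\E(\S^2_+)\to0.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:branch}}\label{sec:proof}

We need one more observation, which is standard for convex nonlinearities.

\begin{lemma}\label{lem:two}
Let $u_0,u_1$ be solutions of \eqref{P} with $\mu_2(u_0)\ge0$ and $\mu_2(u_1)\ge0$. Then each of the sets $\{u_1>u_0\}$ and $\{u_1<u_0\}$ is connected or empty.
\end{lemma}

\begin{proof}
Let $z=u_1-u_0$ and let $D$ be a component of $\{z>0\}$. Then $z\mathbf 1_D\in H^1_0(\Om)$ and
\[
\int_D\big(|\nabla z|^2-pu_1^{p-1}z^2\big)=\int_D\big(u_1^p-u_0^p-pu_1^{p-1}z\big)z<0 .
\]
Two such components would give $\mu_2(u_1)<0$. For $\{z<0\}$, exchange $u_0$ and $u_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
In view of Proposition \ref{prop:unique}, Lemma \ref{lem:closed} and Theorem \ref{thm:gap}, it only remains to show that every least-energy solution in $\Om$ equals $u_\Om$. We may assume that $\Om\in\mathcal K$. We claim:
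\begin{equation}\label{eq:claim}
\begin{gathered}
\text{if $G$ attains its maximum at $t_0$,}\\
\text{then every least-energy solution in $\Om_{t_0}$ equals $u_{\Om_{t_0}}$.}
\end{gathered}
\end{equation}
This suffices. Indeed, $G$ attains its maximum by Lemma \ref{lem:ends}, and \eqref{eq:claim} shows that the maximum is zero. Thus $G\equiv0$, and \eqref{eq:claim} applies to $t_0=0$.

To prove \eqref{eq:claim}, let $u_0=u_{\Om_{t_0}}$, let $u_1$ be a least-energy solution in $\Om_{t_0}$, and put $z=u_1-u_0$. On $\partial\Om_{t_0}$ consider
\[
\omega=|\nabla u_1|^2-|\nabla u_0|^2=(\partial_\nu u_1+\partial_\nu u_0)\,\partial_\nu z .
\]
The first factor on the right is negative by Hopf's lemma. We have $\mu_2(u_1)\ge0$ by minimality and $\mu_2(u_0)>0$ by Theorem \ref{thm:gap}. By Lemmas \ref{lem:two} and \ref{lem:nodal}, $\omega$ changes sign at most twice. Moreover $\int_{\partial\Om_{t_0}}\omega\,\tau=0$ by \eqref{eq:killing}.

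Choose diffeomorphisms $\Phi_t:\overline\Om_{t_0}\to\overline\Om_t$ with $\Phi_{t_0}=\mathrm{id}$, smooth in $t$ on each side of $t_0$, and set
\[
\widetilde G(t)=J(u_{\Om_t})-\max_{s>0}J\big(s\,u_1\circ\Phi_t^{-1}\big).
\]
By the definition of $\E$ we have $\widetilde G(t)\le G(t)\le G(t_0)=\widetilde G(t_0)$. Let $V_-$ and $V_+$ be the left and right normal velocities of the family at $t_0$; they differ only if $t_0=0$. By \eqref{eq:hadamard}, the one-sided derivatives of $\widetilde G$ at $t_0$ are $\frac12\int\omega V_\pm$. Therefore
\[
\int_{\partial\Om_{t_0}}\omega\,V_+\le0\le\int_{\partial\Om_{t_0}}\omega\,V_- ,
\]
and $\omega$ is orthogonal to a convex combination of $V_-$ and $V_+$. By Lemma \ref{lem:family}, this combination has the form $\alpha\,o\cdot x-(1-\alpha)\,o\cdot\nu$ with $\alpha\in[0,1]$. Lemma \ref{lem:velocity} gives $\omega\equiv0$.

So $z$ has zero Cauchy data. It solves $-\Delta z=cz$ with $c$ bounded, and hence $z\equiv0$. This proves \eqref{eq:claim}.
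\end{proof}

Uniqueness does not in general survive an approximation of the domain. It does here, because the bound of Theorem \ref{thm:gap} is uniform.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume \eqref{eq:centered}. Approximating the planar convex set $\widehat\Om$ from inside, we find an increasing sequence $\Om_j\in\mathcal K$ with union $\Om$. The stereographic images of the $\Om_j$ are convex, hence so is that of $\Om$. By \cite[Theorem 3.2.1.2]{Gr}, every weak solution of \eqref{P} belongs to $H^2(\Om)\subset C(\overline\Om)$.

\smallskip
\emph{Step 1. There is a least-energy solution satisfying (b) and (c).}

By Theorem \ref{thm:branch} and the density of $C_c^\infty(\Om)$ in $H^1_0(\Om)$, we have $J(u_{\Om_j})=\E(\Om_j)\to\E(\Om)$. Thus the functions $u_{\Om_j}$ are bounded in $H^1_0(\Om)$. They are also uniformly bounded, since comparison with the Green function of $\S^2_+$ gives $\|u_{\Om_j}\|_\infty\le C\|u_{\Om_j}\|_{L^{2p}}^p$. A subsequence converges in $L^{p+1}(\Om)$ and in $C^2_{\rm loc}(\Om)$ to a power convex least-energy solution $u_0$ in $\Om$. Lemma \ref{lem:closed} and Theorem \ref{thm:gap} give (b) and (c) for $u_0$.

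\smallskip
\emph{Step 2. The least energy is differentiable under projective deformations.}

Fix $a\in\R^3$ and, for small $|t|$, let
\[
\Phi_t(x)=\frac{x+t(a\cdot x)\,o}{|x+t(a\cdot x)\,o|}.
\]
These maps are projective transformations, so the domains $\Phi_t(\Om_j)$ are uniformly convex. They lie in $\S^2_+$ for $t$ in an interval independent of $j$. Let $e_j(t)=\E(\Phi_t(\Om_j))$ and $w_j(t)=u_{\Phi_t(\Om_j)}\circ\Phi_t$. With the notation of Subsection \ref{sub:standard}, Theorem \ref{thm:branch} gives $e_j=J_t(w_j)$, and
\[
e_j'=(\partial_tJ_t)(w_j),\qquad D^2J_t(w_j)\,\partial_tw_j=-(\partial_tDJ_t)(w_j).
\]
As in Step 1, the functions $w_j$ are bounded in $H^1_0\cap L^\infty$, uniformly in $j$ and $t$. The corresponding linearized operators satisfy $\mu_2\ge\gamma$. Testing with the solution itself, they also satisfy $\mu_1\le-(p-1)\lambda_1(\S^2_+)$. As their potentials are uniformly bounded, their inverses are uniformly bounded from $H^{-1}$ to $H^1_0$.

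It follows that $\|\partial_tw_j\|_{H^1}\le C$, and that the functions $e_j'$ are uniformly bounded and uniformly Lipschitz. Hence $e(t)=\E(\Phi_t(\Om))=\lim_je_j(t)$ is of class $C^1$.

\smallskip
\emph{Step 3. Conclusion.}

Let $u_1$ be any least-energy solution in $\Om$. For $i=0,1$ we have $e(t)\le\max_{s>0}J_t(su_i)$, with equality at $t=0$. By Step 2 and \eqref{eq:hadamard},
\[
e'(0)=-\frac12\int_{\partial\Om}|\nabla u_i|^2\,(a\cdot x)(o\cdot\nu),\qquad i=0,1 .
\]
Thus $\omega=|\nabla u_1|^2-|\nabla u_0|^2$ satisfies
\begin{equation}\label{eq:proj}
\int_{\partial\Om}\omega\,(a\cdot x)(o\cdot\nu)=0\qquad\text{for every }a\in\R^3 .
\end{equation}

We now count the changes of sign of $\omega$ almost everywhere, in the spirit of \cite{BF}. Let $z=u_1-u_0$. For almost every $x\in\partial\Om$, the geodesic from $o$ to $x$ is transversal to $\partial\Om$, and along it the gradients $\nabla u_i\in H^1$ converge to their traces $(\partial_\nu u_i)\nu$, with $\partial_\nu u_i\le0$. If $\omega(x)\ne0$ at such a point, then $z$ has the sign of $\omega(x)$ on a final portion of this geodesic. By Lemma \ref{lem:two} and the proof of Lemma \ref{lem:nodal}, $\omega$ changes sign at most twice once a null set is discarded.

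So either $\omega$ has one sign almost everywhere, or two distinct points divide $\partial\Om$ into an arc where $\omega\ge0$ and an arc where $\omega\le0$ almost everywhere. In the first case take $a=\pm o$. In the second case take $a\neq0$ orthogonal to the two points. By convexity, the sign of $a$ can be chosen so that $\omega\,(a\cdot x)\ge0$ almost everywhere.

Since $o\cdot\nu<0$, identity \eqref{eq:proj} implies that $\omega=0$ almost everywhere on $\partial\Om\cap\{a\cdot x\ne0\}$. This set contains an open arc, and the Cauchy data of $z$ vanish there. By unique continuation, $u_1=u_0$.
\end{proof}

\section{Further Directions}\label{sec:further}

\subsection{Exponents larger than three}
The assumption $p\le3$ enters in two places. One is Lemma \ref{lem:closed}. The other is the condition $0\le\theta<1$, which makes $\mathcal P$ elliptic and places its quadratic form below that of the linearized operator. The deformation \eqref{eq:family} and Lemma \ref{lem:velocity} do not involve $p$. We do not know whether power convex solutions are nondegenerate for every $p>3$.

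\subsection{Solutions of higher energy}
By Theorem \ref{thm:branch}, a second solution in a uniformly convex domain, for $1<p\le3$, would have larger energy, would fail to be power convex, and would lie outside $\mathcal C$. In the plane, such solutions are excluded in \cite{BCDT,CLPZZ} by comparison with the translates and dilates of a least-energy solution. We do not know a substitute for this family on the sphere, and uniqueness among all positive solutions remains open there.

\end{document}
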